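\documentclass[notitlepage,leqno,10pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\title{Large solutions in the unit ball: a short proof that they agree at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costin and Dupaigne showed that, under the Keller--Osserman condition, the difference of two boundary blow-up solutions of $\Delta u=f(u)$ in a ball vanishes at the boundary at an explicit rate. We give a short proof in full generality. It uses the weak maximum principle and an induction, and it makes no reduction to radial solutions. Their theorem also asserts that $F(u_1)-F(u_2)$ is bounded, where $F'=f$. We show that this assertion is false as stated, in every dimension, and we prove it under a condition that covers all nondecreasing $f$.
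\end{abstract}

\section{Introduction}
We work in the open unit ball $B\subset\R^N$, $N\ge1$, with a continuous nonlinearity $f:\R\to\R$. A large solution is a function $u\in C(B)$ such that
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta u&=f(u)&&\text{in $B$,}\\
u(x)&\to+\infty&&\text{as $|x|\to1$,}
\end{aligned}
\right.
\end{equation}
the equation being taken in the sense of distributions. Two hypotheses are in force throughout. The first is a sign condition: for some $a\in\R$,
\begin{equation}\label{pos}
f(a)>0\qquad\text{and}\qquad f\ge0\quad\text{on $(a,+\infty)$.}
\end{equation}
The second is the condition of J.B.~Keller \cite{keller} and R.~Osserman \cite{osserman}:
\begin{equation}\label{KO}
\int^{+\infty}\frac{dt}{\sqrt{F(t)}}<+\infty,\qquad F(t):=\int_a^t f(s)\,ds.
\end{equation}

Problem \eqref{main} can have many solutions (see \cite{ddgr}). The main theorem of O.~Costin and L.~Dupaigne \cite[Theorem 1.1]{cd} says that they all agree at the boundary. The purpose of this note is to prove it by a simpler method, in the following form.

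\begin{thm}\label{thm}
Suppose that $f\in C(\R)$ satisfies \eqref{pos} and \eqref{KO}, and that $u_1$ and $u_2$ solve \eqref{main}.
\begin{enumerate}
\item[\rm(i)] For some constant $C=C(u_1,u_2,N,F)$,
\begin{equation}\label{first}
|u_1(x)-u_2(x)|\le C\int_{u_2(x)}^{+\infty}\frac{dt}{\max(F(t),1)}\qquad\text{for all $x\in B$.}
\end{equation}
In particular, $u_1(x)-u_2(x)\to0$ as $|x|\to1$.
\item[\rm(ii)] The function $F(u_1)-F(u_2)$ is bounded in $B$, provided that
\begin{equation}\label{extra}
\limsup_{t\to+\infty}\ f(t)\sqrt{F(t)}\int_t^{+\infty}\frac{ds}{F(s)^{3/2}}<+\infty.
\end{equation}
Condition \eqref{extra} holds if, for some $\lambda\ge0$, the function $f(t)+\lambda t$ is nondecreasing for large $t$.
\end{enumerate}
\end{thm}

Part (i) has exactly the hypotheses of \cite{cd}. There the integrand is $1/F$. Our truncation gives the integral a meaning when $u_2(x)\le a$, and it can only strengthen the inequality elsewhere.

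Part (ii) is stated in \cite{cd} without \eqref{extra}. We do not prove that statement, because it is false.

\begin{pro}\label{example}
For each $N\ge1$ there are $f\in C^\infty(\R)$ satisfying \eqref{pos} and \eqref{KO}, and radial solutions $u_1,u_2$ of \eqref{main}, such that $F(u_1)-F(u_2)$ is unbounded.
\end{pro}

\begin{rem}
In the first version of \cite{cd}, the last display of Section 3 uses $F(t)-F(t-\delta)\ge F(u_2)-F(u_1)$ for $t\ge u_2$, where $\delta=u_2-u_1\ge0$. This holds for convex $F$, but not in general. The gradient and symmetry results of \cite{cd} assume that $f(t)+\lambda t$ is monotone, so Theorem \ref{thm} supplies the bound where they need it. Condition \eqref{extra} also allows oscillations: it holds for $f(t)=t^q(1+\sin t)$, $q>1$, since then $F(t)\sim t^{q+1}/(q+1)$.
\end{rem}

Uniqueness follows from part (i) in the usual way.

\begin{cor}[\cite{cd}]
If $f$ is nondecreasing and satisfies \eqref{pos} and \eqref{KO}, then \eqref{main} has at most one solution.
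\end{cor}
\proof{} The difference of two solutions is subharmonic on the open set where it is positive, and it tends to $0$ at the boundary of that set. Hence the set is empty.\qed

The proof in \cite{cd} has two stages. First, each solution is placed between two radial large solutions, which are built by the method of sub- and supersolutions with the help of \cite{ddgr}. Then the radial equation is analyzed, with $u$ as independent variable. The shortest argument known to us is that of Costin, Dupaigne and O.~Goubet \cite[Section 2]{cdg}, which is written for nondecreasing $f$. It keeps the first stage. In the second, it bounds the radial derivatives from both sides, orders them, and solves an integro-differential inequality.

Our proof needs no existence theorem and no bound on the derivatives of solutions. Let $h$ be the radial harmonic function that behaves like $1-|x|$ near $\partial B$. Along a radial solution, $h$ is a function of $u$, and this function is a fixed point of an order-preserving integral operator. The key observation is that this operator turns a bound for $h$ in terms of $u$ into another such bound, \emph{whether or not $u$ is radial}. We start from two constant bounds and iterate. Each step halves the gap between them, up to a fixed remainder which gives \eqref{first}.

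\begin{rem}
Several ingredients come from earlier work. An iteration by quadratures is used in \cite{cd} to expand radial solutions. Inequality \eqref{key} below, and the passage from it to \eqref{first}, are also from \cite{cd}. The squared flux $(r^{N-1}u')^2$ and a radial counterpart of the estimate in Lemma \ref{gap} appear in \cite[Section 2, Step 5]{cdg}. The maximum principle is applied to transforms such as $\int_u^{+\infty}(2F)^{-1/2}$ in \cite[Section 3]{cdg} and by S.~Kim \cite{kim}, under convexity assumptions. What we add is Lemma \ref{trap}, where the transform changes at each step and is compared with $h$.
\end{rem}

\noindent{\bf Outline of the paper}
\begin{enumerate}
\item Section \ref{s2} defines two sequences of barriers and shows that they trap both solutions.
\item Section \ref{s3} estimates the gap between the barriers and deduces Theorem \ref{thm}.
\item Section \ref{s4} contains the counterexample. It is not used in the proof of the theorem.
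\end{enumerate}

\noindent{\bf Notation}

\noindent Positive constants $c$ and $C$ may change from line to line. We set
$$
h(r)=\int_r^1 s^{1-N}\,ds\quad(0<r\le1),\qquad \psi(t)=\int_t^{+\infty}\frac{ds}{F(s)^{3/2}}\quad(t>a),
$$
and we write $h(x)$ for $h(|x|)$.

\section{Trapping solutions}\label{s2}
We use two standard facts. First, a solution of \eqref{main} has a locally bounded Laplacian, so it belongs to $C^1(B)$ and to $W^{2,p}_{\rm loc}(B)$ for all $p<\infty$. Second, we use the weak maximum principle: {\it if $\Omega$ is open and bounded, $V$ is a locally bounded vector field, and $z\in C(\Omega)\cap W^{2,N}_{\rm loc}(\Omega)$ satisfies $\Delta z-V\cdot\nabla z\ge0$ a.e.\ and $\limsup_{x\to\partial\Omega}z\le0$, then $z\le0$.} This is \cite[Theorem 9.1]{gt}, applied on the sets $\{z>\eta\}\Subset\Omega$ with $\eta>0$. For $C^2$ functions, the elementary \cite[Theorem 3.1]{gt} is enough.

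Fix two solutions $u_1,u_2$. By \eqref{KO}, $f$ is positive at arbitrarily large points. Moving $a$ to such a point changes $F$ by a constant, and this affects only the value of $C$ in Theorem \ref{thm}. So we may assume that
$$
|x|\ge\rho:=2^{-1/(2N)}\qquad\text{whenever $u_1(x)\ge a$ or $u_2(x)\ge a$.}
$$
For $\rho\le|x|\le1$ we have
\begin{equation}\label{h}
0\le h\le1,\qquad \Delta h=0,\qquad |\nabla h|^2=\frac1{w(h)},
\end{equation}
where $w$ is defined by $w(h(r))=r^{2N-2}$ for $\rho\le r\le1$. Extend $w$ to be constant on $[h(\rho),+\infty)$. Then $w:[0,+\infty)\to[\frac12,1]$ is nonincreasing and Lipschitz. Let $L$ be its Lipschitz constant.

The set $\{u_1=a\}\cup\{u_2=a\}$ is compact in $B$, so we can choose $K\ge1$ such that
\begin{equation}\label{K}
\int_a^{+\infty}\frac{dt}{\sqrt{K+F}}\le h(x)\qquad\text{whenever $u_1(x)=a$ or $u_2(x)=a$.}
\end{equation}
Put $\chi(t)=\min(t-a,1)$. Starting from $\phi_0=0$ and $\Phi_0=1$, define for $t>a$ and $k\ge0$
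\begin{equation}\label{scheme}
\begin{aligned}
P_k(t)&=K+2\int_a^t w(\phi_k)f\,ds,&\qquad \phi_{k+1}(t)&=\int_t^{+\infty}P_k^{-1/2}\,ds,\\
Q_k(t)&=2\int_a^t \chi\,w(\Phi_k)f\,ds,&\qquad \Phi_{k+1}(t)&=\int_t^{+\infty}Q_k^{-1/2}\,ds.
\end{aligned}
\end{equation}
Since $\frac12\le w\le1$ and $f(a)>0$,
\begin{equation}\label{size}
K+F\le P_k\le K+2F,\qquad Q_k>0,\qquad Q_k\ge F-F(a+1).
\end{equation}
So $\phi_{k+1}$ and $\Phi_{k+1}$ are finite, of class $C^2$ on $(a,+\infty)$, and tend to $0$ at $+\infty$. The constant $K$ and the factor $\chi$ serve only to handle the level $t=a$. Indeed, $\phi_{k+1}(a^+)$ is at most the integral in \eqref{K}, while $\Phi_{k+1}(a^+)=+\infty$ because $Q_k(t)\le C(t-a)^2$ near $a$.

\begin{lem}\label{trap}
Let $u$ be $u_1$ or $u_2$, and let $\Omega=\{x\in B:u(x)>a\}$. For every $k\ge0$,
$$
\phi_k(u)\le h\le\Phi_k(u)\qquad\text{in $\Omega$.}
$$
\end{lem}
\proof{} The case $k=0$ is contained in \eqref{h}. Assume the inequalities for some $k$. Let $P$ stand for $P_k$ or $Q_k$, and set
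$$
v=\int_u^{+\infty}P^{-1/2}\,ds,\qquad z=v-h.
$$
By the chain rule, $\sqrt{P(u)}\,\Delta v=\frac12P'(u)|\nabla v|^2-f(u)$. Also, $|\nabla v|^2=|\nabla h|^2+\nabla(v+h)\cdot\nabla z$. Together with \eqref{h}, this gives
\begin{equation}\label{identity}
\Delta z-V\cdot\nabla z=\frac1{\sqrt{P(u)}}\left(\frac{P'(u)}{2w(h)}-f(u)\right)\qquad\text{a.e.\ in $\Omega$,}
\end{equation}
where $V=\frac{P'(u)}{2\sqrt{P(u)}}\nabla(v+h)$ is continuous in $\Omega$. The boundary of $\Omega$ is contained in $\partial B\cup\{u=a\}$, and $z\to0$ at $\partial B$.

Take $P=P_k$. Since $w$ is nonincreasing and $\phi_k(u)\le h$, we have $P'(u)\ge2w(h)f(u)$. So the right-hand side of \eqref{identity} is nonnegative. By \eqref{K}, $\limsup z\le0$ at $\{u=a\}$. Hence $z\le0$, that is, $\phi_{k+1}(u)\le h$.

Take $P=Q_k$. Since $\Phi_k(u)\ge h$ and $\chi\le1$, we have $P'(u)\le2w(h)f(u)$. So the right-hand side of \eqref{identity} is nonpositive. Moreover, $z\to+\infty$ at $\{u=a\}$. Hence $z\ge0$, that is, $h\le\Phi_{k+1}(u)$.\qed

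\section{Asymptotics of the barriers}\label{s3}
Using \eqref{KO}, fix $b\ge a+1$ so large that $F(b)\ge\max(1,2F(a+1))$ and
$$
\eps:=\int_b^{+\infty}\frac{dt}{\sqrt F}\qquad\text{satisfies}\qquad 8L\eps\le1.
$$

\begin{lem}\label{gap}
Let $M=K+2F(b)$. For every $k\ge0$,
$$
|\Phi_k-\phi_k|\le 4M\psi+2^{-k}\qquad\text{on $[b,+\infty)$.}
$$
\end{lem}
\proof{} This is clear for $k=0$. Assume it for some $k$. By Fubini's theorem,
$$
\int_b^{+\infty}\psi f\,dt=\int_b^{+\infty}\frac{F-F(b)}{F^{3/2}}\,dt\le\eps.
$$
The integrands defining $P_k$ and $Q_k$ lie between $0$ and $f$, and $\chi=1$ beyond $b$. So, for $t\ge b$,
$$
|P_k(t)-Q_k(t)|\le M+2L\int_b^t(4M\psi+2^{-k})f\,ds\le 2M+2^{1-k}LF(t).
$$
By \eqref{size}, $P_k$ and $Q_k$ are at least $F/2$ on $[b,+\infty)$. The mean value theorem then gives
$$
\big|Q_k^{-1/2}-P_k^{-1/2}\big|\le2F^{-3/2}|P_k-Q_k|\le4MF^{-3/2}+4L\,2^{-k}F^{-1/2}.
$$
Integrating over $(t,+\infty)$ and using $4L\eps\le\frac12$, we obtain the bound for $k+1$.\qed

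\proof{ of Theorem \ref{thm}} The set where $\min(u_1,u_2)\le b$ is compact in $B$, and both estimates hold there by continuity. At any other point $x$, let $s\le t$ be the values $u_1(x),u_2(x)$ arranged in increasing order, so that $s>b$. Lemma \ref{trap} gives $\phi_k(s)\le h(x)\le\Phi_k(t)$. By \eqref{size} and Lemma \ref{gap}, for $k\ge1$,
$$
\int_s^t\frac{d\tau}{\sqrt{K+2F}}\le\phi_k(s)-\phi_k(t)\le\Phi_k(t)-\phi_k(t)\le4M\psi(t)+2^{-k}.
$$
Let $k\to\infty$. Since $F\ge1$ on $[b,+\infty)$, we find
\begin{equation}\label{key}
\int_s^t\frac{d\tau}{\sqrt F}\le C\psi(t),
\end{equation}
with $C$ independent of $x$. As $F$ is nondecreasing and $t\ge u_2(x)$,
$$
t-s\le C\sqrt{F(t)}\,\psi(t)\le C\int_t^{+\infty}\frac{d\tau}F\le C\int_{u_2(x)}^{+\infty}\frac{d\tau}F.
$$
The last integral converges by \eqref{KO}, so it tends to $0$ as $|x|\to1$. This proves (i).

Under \eqref{extra}, we have $f\le C/(\psi\sqrt F)$ on $[b,+\infty)$. Since $\psi$ decreases, \eqref{key} yields
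$$
0\le F(t)-F(s)\le\frac C{\psi(t)}\int_s^t\frac{d\tau}{\sqrt F}\le C.
$$
Finally, suppose that $f(t)+\lambda t$ is nondecreasing for large $t$. For large $\tau$ we have $\tau/\sqrt{F(\tau)}\le2\int_{\tau/2}^\tau F^{-1/2}\le C$. Thus $f(t)\le f(\tau)+\lambda\tau\le f(\tau)+C\sqrt{F(\tau)}$ whenever $t$ is large and $\tau\ge t$. It follows that
$$
f(t)\psi(t)\le\int_t^{+\infty}\left(\frac f{F^{3/2}}+\frac CF\right)d\tau\le\frac{2+C\eps}{\sqrt{F(t)}},
$$
which gives \eqref{extra}. This proves (ii).\qed

\section{A counterexample: $f$ with narrow spikes}\label{s4}
We now prove Proposition \ref{example}. The idea is to give $f$ spikes that are narrower than the distance between two solutions. For $n\ge1$, let $\beta_n\ge0$ be smooth, supported in $[n,n+e^{-2n}]$, with $\int\beta_n=n$. Put
$$
f_0(t)=e^t+\sum_{n\ge1}\beta_n(t).
$$

\noindent{\bf Step 1: the solution $u_2$.}
Let $U$ be the maximal radial solution of $\Delta U=f_0(U)$ with $U(0)=U'(0)=0$. Then $U'>0$ for $r>0$. The inequality $\Delta U\ge e^U$ has no $C^2$ solution in all of $\R^N$ \cite{keller,osserman}, so $U$ blows up at a finite radius $R$. Define $f=R^2f_0$ on $[0,+\infty)$. Its values on $(-\infty,0)$ will be chosen in Step 2. Conditions \eqref{pos} and \eqref{KO} hold with $a=0$, and $F(t)\le Ce^t$ for $t\ge0$. The function $u_2(x)=U(R|x|)\ge0$ solves \eqref{main}.

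Define the smooth nonincreasing function $W$ on $[0,h(0^+))$ by $W(h(r))=r^{2N-2}$. For a radial function $u$ with $u'>0$, regard $X=h(r)$ and $E=(r^{N-1}u')^2$ as functions of $t=u(r)$. Then $X'=-E^{-1/2}$, and the equation $\Delta u=f(u)$ is equivalent to $E'=2W(X)f$. For $u_2$, this gives
$$
X_2(t)=\int_t^{+\infty}E_2^{-1/2}\,ds,\qquad E_2(t)=2\int_0^tW(X_2)f\,ds\qquad(t>0).
$$

\noindent{\bf Step 2: the solution $u_1$.}
On continuous functions $X$ with $0\le X\le X_2$ on $(0,+\infty)$, consider
$$
\mathcal TX(t)=\int_t^{+\infty}\left(1+2\int_0^sW(X)f\,d\tau\right)^{-1/2}ds.
$$
This map preserves order, and $0\le\mathcal TX\le X_2$. The iterates $\mathcal T^k0$ therefore increase to a limit $X_1\le X_2$, which is a fixed point by dominated convergence. Since $W(X_1)\ge W(X_2)$,
\begin{equation}\label{below}
X_1(t)\le\int_t^{+\infty}(1+E_2)^{-1/2}\,ds.
\end{equation}
In particular, $X_1(0^+)<X_2(0^+)=h(0^+)$, so $X_1(0^+)=h(r_1)$ for some $r_1\in(0,1)$. The equation $X_1=\mathcal TX_1$ shows that $X_1$ is smooth on $[0,+\infty)$, with $X_1'<0$. Hence $X_1(u_1(r))=h(r)$ defines a smooth radial solution of $\Delta u_1=f(u_1)$ for $r_1\le r<1$, with $u_1(r_1)=0$, $u_1'>0$ and $u_1(1^-)=+\infty$.

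Extend $u_1$ smoothly to $[0,1)$, so that $u_1'>0$ on $(0,1)$ and $u_1'(r)=2r$ near $0$. Define $f$ on $[u_1(0),0)$ by $f(u_1)=\Delta u_1$, and set $f=2N$ below $u_1(0)$. Then $f\in C^\infty(\R)$, and both $u_1$ and $u_2$ solve \eqref{main}.

\medskip
\noindent{\bf Step 3: crossing a spike.}
From \eqref{below} and $E_2\le2F\le Ce^t$, we get
$$
X_2(n)-X_1(n)\ge\frac12\int_n^{+\infty}(1+E_2)^{-3/2}\,ds\ge c\,e^{-3n/2}.
$$
On the other hand, $E_2$ is increasing, so
$$
X_2(n)-X_2(n+e^{-2n})\le E_2(1)^{-1/2}e^{-2n}.
$$
Thus $X_1(n)<X_2(n+e^{-2n})$ for large $n$. At a point $x$ where $u_1(x)=n$, we have $X_2(u_2(x))=h(x)=X_1(n)$, and therefore $u_2(x)>n+e^{-2n}$. We conclude that
$$
F(u_2(x))-F(u_1(x))\ge R^2\int\beta_n=R^2n
$$
for all large $n$, which proves Proposition \ref{example}.\qed

\begin{thebibliography}{9}

\bibitem{cd} O.~Costin and L.~Dupaigne, {\it Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry}, J. Differential Equations {\bf 249} (2010), 931--964. First version, for $f\in C(\R)$: arXiv:0901.4324. Revised version, for $f\in C^1(\R)$: arXiv:1003.3578.

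\bibitem{cdg} O.~Costin, L.~Dupaigne and O.~Goubet, {\it Uniqueness of large solutions}, J. Math. Anal. Appl. {\bf 395} (2012), 806--812; arXiv:1202.2217.

\bibitem{ddgr} S.~Dumont, L.~Dupaigne, O.~Goubet and V.~R\u{a}dulescu, {\it Back to the Keller--Osserman condition for boundary blow-up solutions}, Adv. Nonlinear Stud. {\bf 7} (2007), 271--298.

\bibitem{gt} D.~Gilbarg and N.S.~Trudinger, {\it Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{keller} J.B.~Keller, {\it On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. {\bf 10} (1957), 503--510.

\bibitem{kim} S.~Kim, {\it Boundary blow-up solutions: gradient asymptotics and uniqueness}, arXiv:2608.17186 (2026).

\bibitem{osserman} R.~Osserman, {\it On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. {\bf 7} (1957), 1641--1647.

\end{thebibliography}
\end{document}
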